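\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Pol}{\mathcal P}
\newcommand{\st}[1]{{\textstyle\bigotimes^{#1,s}}}
\newcommand{\pt}[1]{{\textstyle\bigotimes^{#1,s}_{\pi_s}}}
\newcommand{\cpt}[1]{{\textstyle\widehat{\bigotimes}^{#1,s}_{\pi_s}}}
\newcommand{\cet}[1]{{\textstyle\widehat{\bigotimes}^{#1,s}_{\varepsilon_s}}}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Banach--Stone problem for polynomials]{The Banach--Stone problem for homogeneous polynomials and $M$-summands in symmetric tensor products}
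\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Banach--Stone theorem fails for spaces of continuous homogeneous polynomials. Over the real and over the complex field, there are separable Banach spaces $X$ and $Y$ such that $\Pol(^nX)$ is isometric to $\Pol(^nY)$ for every $n\ge2$, although $X^*$ is \emph{not} isometric to $Y^*$. In fact, all the symmetric projective tensor powers of $X$ and of $Y$ of order at least two are isometric to $Y$, which can be chosen to contain any given separable space as an $M$-summand.

For approximable and for weakly continuous polynomials the answer is the opposite: every surjective isometry is induced by an isometry between the duals. For approximable polynomials Boyd and Lassalle proved this in the real case and, under a geometric hypothesis, in the complex case. We show that no hypothesis is needed.
\end{abstract}

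\maketitle

\section*{Introduction}

A basic problem about a normed space of functions is to decide how much of the underlying domain can be recovered from the norm. The Banach--Stone theorem is the model for a complete answer. For spaces of homogeneous polynomials on a Banach space $X$, the object that one can hope to recover is the dual $X^*$.

D\'iaz and Dineen \cite{DD} asked whether $X^*$ determines the spaces of polynomials on $X$. Lassalle and Zalduendo \cite{LZ} showed that an isomorphism $s:X^*\to Y^*$ induces isomorphisms between the spaces of weakly continuous polynomials and between the spaces of integral polynomials. They are given by $P\mapsto\overline P\circ s^*|_Y$, where $\overline P$ is the Aron--Berner extension of $P$. Under Arens regularity the same is true for the spaces of all continuous polynomials (see also Cabello--Castillo--Garc\'ia \cite{CCG}). When $s$ is an isometry so are the induced maps; these and their unimodular multiples are called \emph{canonical}.

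The converse problem was taken up by Boyd and Lassalle \cite{BL1} in 2005: if the spaces of $n$-homogeneous polynomials on $X$ and $Y$ are isometric, must $X^*$ and $Y^*$ be isometric, and must the isometry be canonical? They gave a positive answer for approximable polynomials on real spaces, and on complex spaces satisfying an additional geometric condition. They also studied integral polynomials and the space $\Pol(^nX)$ of all continuous polynomials. As far as we know, the problem has remained open for $\Pol(^nX)$ over both fields, and for approximable polynomials on general complex spaces. We settle these two cases, and the answers turn out to be different.

The difficulty with complex scalars lies in the extreme points. For a real space $X$, following work of Ryan--Turett \cite{RT} and Boyd--Ryan \cite{BR}, Dimant, Galicer and Garc\'ia \cite{DGG} proved that $\phi^n$ is an extreme integral polynomial for every norm one $\phi\in X^*$. This is false for complex spaces, as Dineen \cite{Di} had shown. We will see in Proposition \ref{boundary} that there are always enough extreme points: a weak$^*$ closed balanced subset of a dual ball that norms the weak$^*$ continuous finite type polynomials of one degree $n\ge2$ norms all the weak$^*$ continuous polynomials of \emph{every} degree. From this we deduce, in Theorem \ref{rigid} and Corollary \ref{rigidcor}, that surjective isometries between spaces of approximable polynomials, between spaces of weakly continuous polynomials, or between symmetric injective tensor products are always canonical.

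The space $\Pol(^nX)$ is the dual of the symmetric projective tensor product $\cpt nX$, whose geometry is less closely tied to the elementary tensors. For instance, Dantas, Mazzitelli and Rodr\'iguez \cite{DMR} recently showed that its unit ball can have non-elementary exposed points. We will show that the norm may lose track of both the space and the degree. In Theorem \ref{main} we obtain separable spaces $X$ and $Y$, real or complex, with non-isometric duals and such that
$$
\cpt nX\equiv\cpt nY\equiv Y\qquad\text{for every }n\ge2,
$$
where $\equiv$ denotes linear isometry. The main step is Theorem \ref{summand}, according to which $Y$ is an $M$-summand of each of these tensor products.

The construction borrows three classical devices: the telescoping traces and random signs of the counterexamples of Enflo \cite{En} and Davie \cite{Da} to the approximation problem; the inductive enlargement of a convex set or of a space, as in Poulsen \cite{Po} and Pisier \cite{Pi}; and Pe\l czy\'nski's decomposition method \cite{Pe}.

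Section 1 fixes the notation. Section 2 contains the positive results, and the later sections do not depend on it. In Section 3 we produce an auxiliary space by a probabilistic argument. In Section 4 we use it to construct $X$ and $Y$ and to find the $M$-summands. The counterexample is derived in Section 5.

General references are \cite{F} for symmetric tensor products and \cite{HWW} for $M$-summands.

\section{Preliminaries}

The scalar field $\K$ is $\mathbb R$ or $\mathbb C$, and all isometries are linear. The closed unit ball of $X$ is $B_X$. The average of a function over a finite set $A$ is written $\Av_{h\in A}$.

Let $V$ be a seminormed space. We write $x_1\vee\dots\vee x_n$ for the symmetrization of $x_1\otimes\dots\otimes x_n$, and $x^n$ for $x\otimes\dots\otimes x$. The symmetric tensor product $\st nV$ is the span of the tensors $x^n$, and $\pt nV$ is this space with the seminorm
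$$
\pi_s(u)=\inf\Big\{\sum_{i=1}^r|\lambda_i|\,\|x_i\|^n:\ u=\sum_{i=1}^r\lambda_ix_i^n\Big\}.
$$
The polarization formula gives
\begin{equation}\label{polar}
\pi_s(x_1\vee\dots\vee x_n)\le\frac{n^n}{n!}\|x_1\|\cdots\|x_n\|.
\end{equation}
By the completion of a seminormed space we mean the completion of its quotient by the null vectors. The completion of $\pt nV$ is denoted by $\cpt nV$; it does not change when $V$ is replaced by its completion.

If $P$ is an $n$-homogeneous polynomial, $\check P$ is the associated symmetric $n$-linear map. A continuous $n$-homogeneous polynomial $P:X\to Y$ between Banach spaces has a linearization $\widetilde P:\cpt nX\to Y$, with $\widetilde P(x^n)=P(x)$ and $\|\widetilde P\|=\|P\|=\sup_{x\in B_X}\|P(x)\|$. In particular $\Pol(^nX)\equiv(\cpt nX)^*$. The unit ball of $\cpt nX$ is the closed absolutely convex hull of $\{x^n:x\in B_X\}$.

We denote by $\Pol_A(^nX)$ the space of \emph{approximable} polynomials, that is, the closed span of $\{\phi^n:\phi\in X^*\}$, and by $\Pol_w(^nX)$ the space of polynomials that are weakly continuous on bounded sets. For a Banach space $F$, $\Pol_{w^*}(^nF^*)$ is the space of $n$-homogeneous polynomials on $F^*$ that are weak$^*$ continuous on $B_{F^*}$. All three carry the supremum norm. We regard the elements of $F$ as functions on $F^*$, so that
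$$
\st nF\subset\Pol_{w^*}(^nF^*)\subset C(B_{F^*},w^*).
$$
The closure of $\st nF$ here is the symmetric injective tensor product $\cet nF$, and its dual is the space $\Pol_I(^nF)$ of \emph{integral} polynomials.

By \cite{AHV}, every $P\in\Pol_w(^nX)$ is weakly uniformly continuous on bounded sets. Hence it has a unique extension $\overline P\in\Pol_{w^*}(^nX^{**})$, which has the same norm. This is its Aron--Berner extension \cite{AB}.

Finally, a projection $\Pi$ on a Banach space is an \emph{$M$-projection} if $\|u\|=\max\{\|\Pi u\|,\|u-\Pi u\|\}$ for all $u$. Its range is then called an \emph{$M$-summand}.

\section{Isometries between spaces of weakly continuous polynomials}

In this section $n\ge2$ is fixed. We call $S\subset B_{F^*}$ an \emph{$n$-boundary} if it is weak$^*$ closed and balanced and $\sup_S|P|=\|P\|$ for every $P\in\st nF$.

\begin{proposition}\label{boundary}
Let $F$ be a real or complex Banach space and let $S\subset B_{F^*}$ be an $n$-boundary. Then $\sup_S|Q|=\|Q\|$ for every $m\ge1$ and every $Q\in\Pol_{w^*}(^mF^*)$.
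\end{proposition}

The real case will follow from \cite[Th. 2.1]{DGG}, which states that, for a real space $F$ and $n\geq 2$, the extreme points of the unit ball of $\Pol_I(^nF)$ are exactly the polynomials $\pm\phi^n$ with $\|\phi\|=1$. For the complex case we need a lemma that lowers the degree to two. Norming vectors for $\phi$ were used for a similar purpose in \cite{BR}, and in \cite{DGG} they are taken in the bidual; here a norming sequence is more convenient.

\begin{lemma}\label{measure}
Let $F$ be complex, let $S\subset B_{F^*}$ be an $n$-boundary and let $\phi\in F^*$ have norm one. There is a Radon probability measure $\mu$ on $S$ such that
$$
\int_S\psi(x)^k\,d\mu(\psi)=\phi(x)^k\qquad(x\in F,\ k=1,2).
$$
\end{lemma}

\begin{proof}
By the theorems of Hahn--Banach and Riesz, there are a Radon probability measure $\nu$ on $S$ and a Borel function $\theta$, with $|\theta|\le1$, such that $P(\phi)=\int P\theta\,d\nu$ for all $P\in\st nF$. Take $x_j\in B_F$ with $\phi(x_j)\to1$. The functions $\theta x_j^n$ are bounded by $1$ and their integrals tend to $1$. So they tend to $1$ in $L_2(\nu)$ and, passing to a subsequence, almost everywhere. Then $|x_j|\to1$ and, for $k=1,2$,
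$$
\overline{x_j}^{\,k}-\theta x_j^{n-k}=\overline{x_j}^{\,k}(1-\theta x_j^n)+\theta x_j^{n-k}(|x_j|^{2k}-1)\longrightarrow0
$$
almost everywhere. Let $\mu_j$ be the image of $\nu$ under the continuous map $\psi\mapsto\overline{\psi(x_j)}\,\psi$ of $S$ into itself. By dominated convergence,
$$
\int x^k\,d\mu_j=\int\overline{x_j}^{\,k}x^k\,d\nu=\int x_j^{n-k}x^k\theta\,d\nu+o(1)=\phi(x_j)^{n-k}\phi(x)^k+o(1).
$$
Any weak$^*$ cluster point $\mu$ of $(\mu_j)$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
We may assume that $Q(\phi)=\|Q\|>0$ for some $\phi$ of norm one.

Suppose that $F$ is real. The unit ball of $\Pol_I(^nF)$ is the weak$^*$ closed convex hull of the compact set $\{\pm\psi^n:\psi\in S\}$. By Milman's theorem this set contains the extreme point $\phi^n$. Hence $\phi\in S$.

Suppose now that $F$ is complex, and take $\mu$ as in Lemma \ref{measure}. The functions $h_x(\psi)=\psi(x)-\phi(x)$ satisfy $\int h_x\,d\mu=0$ and, by polarization, $\int h_xh_{x'}\,d\mu=0$ for all $x,x'\in F$. Define a bounded operator
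$$
\Lambda:L_2(\mu)\to F^*,\qquad(\Lambda f)(x)=\int fh_x\,d\mu,
$$
and let $L$ be its range, a complex subspace of $F^*$. Let $N$ be the closure of $\{\overline{h_x}:x\in F\}$ in $L_2(\mu)$. Then $\Lambda$ vanishes on $N^\perp$, which contains the constants and the complex conjugates of the elements of $N$. If $f'$ is the orthogonal projection of $f$ onto $N$, it follows that $\Lambda f=\Lambda(f'+\overline{f'})$. Thus every element of $L$ is the image of a \emph{real} function, and
$$
L_0=\Big\{\Lambda f:\ f\text{ is real and bounded},\ \int f\,d\mu=0\Big\}
$$
is norm dense in $L$. If $v=\Lambda f\in L_0$ and $t>0$ is small, then $\phi+tv$ is the barycenter of the probability measure $(1+tf)\mu$, so it belongs to $B_{F^*}$.

We claim that $Q$ is constant on $\phi+L$. Write $Q(\phi+v)=Q(\phi)+\sum_{k=1}^mQ_k(v)$, with $Q_k$ homogeneous of degree $k$, and suppose that $k$ is the first index for which $Q_k|_L\neq0$. For $v\in L_0$ and small $t>0$ we have $\re Q(\phi+tv)\le Q(\phi)$. So $\re Q_k\le0$ on $L_0$ and, by continuity, on $L$. Since $Q_k(\zeta v)=\zeta^kQ_k(v)$ for all $\zeta\in\mathbb C$, this forces $Q_k|_L=0$, a contradiction.

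Finally, let $\psi_0\in S$ be in the support of $\mu$. If $O$ is a weak$^*$ closed convex neighborhood of $\psi_0$ in $B_{F^*}$, then $\phi+\Lambda(1_O/\mu(O))$ is the barycenter of the normalized restriction of $\mu$ to $O$, and so it lies in $O$. By weak$^*$ continuity, $Q(\psi_0)=Q(\phi)=\|Q\|$.
\end{proof}

The proposition implies that an isometry between spaces of degree $n$ preserves algebraic identities of higher degree, and this is enough to identify it. The algebraic step in the next proof is related to the description of the operators that send powers to powers \cite{BL1,BL2}; we give a direct argument.

\begin{theorem}\label{rigid}
Let $F$ and $G$ be real or complex Banach spaces, and let $\mathcal A$ and $\mathcal B$ be linear subspaces with
$$
\st nF\subset\mathcal A\subset\Pol_{w^*}(^nF^*),\qquad\st nG\subset\mathcal B\subset\Pol_{w^*}(^nG^*).
$$
If $T:\mathcal A\to\mathcal B$ is a surjective isometry, there are a surjective isometry $s:F\to G$ and a unimodular scalar $c$ such that $TQ=c\,Q\circ s^*$ for all $Q\in\mathcal A$.
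\end{theorem}

\begin{proof}
If $\dim F\le1$, then $\dim G=\dim F$ and the result is clear. Assume that $\dim F\ge2$. Let $S$ be the set of those $\psi\in B_{G^*}$ for which there are $\phi\in B_{F^*}$ and $|\gamma|\le1$ with
\begin{equation}\label{eval}
(TQ)(\psi)=\gamma\,Q(\phi)\qquad\text{for all }Q\in\mathcal A.
\end{equation}
This set is balanced and, by compactness, weak$^*$ closed. By the Arens--Kelley theorem, the extreme points of the dual ball of a subspace of $C(K)$ are unimodular multiples of evaluations. As $T^*$ preserves extreme points, each extreme point of $B_{\mathcal B^*}$ is a unimodular multiple of the evaluation at a point of $S$. Therefore $S$ is an $n$-boundary.

Fix linearly independent vectors $x_0,x_1\in F$. Put $P=T(x_0^n)$ and $R_x=T(x_0^{n-1}x)$ for $x\in F$. By \eqref{eval}, the identity
\begin{equation}\label{identity}
R_x^n=P^{n-1}\,T(x^n)
\end{equation}
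holds on $S$. By Proposition \ref{boundary}, it holds on $G^*$.

The polynomials $P$ and $R_{x_1}$ are linearly independent. Choose $\psi_0\in G^*$ such that $c=P(\psi_0)$ is unimodular. Let $M\ni\psi_0$ be any finite dimensional subspace of $G^*$ on which $P$ and $R_{x_1}$ remain independent, and factor in the ring of polynomials on $M$. If an irreducible factor has multiplicity $a<n$ in $P$, then by \eqref{identity} its multiplicity in $R_{x_1}$ is at least $a-a/n$, hence at least $a$. Since $P$ does not divide $R_{x_1}$, some factor must have multiplicity $n$. So $P|_M$ is a multiple of the $n$-th power of a linear form. As $M$ can be taken arbitrarily large,
$$
P=c\,y_0^n,\qquad\text{where }y_0=c^{-1}\check P(\psi_0,\dots,\psi_0,\,\cdot\,).
$$
Now \eqref{identity} shows that $y_0^{n-1}$ divides $R_x$ on every such $M$. Hence there is a unique linear form $s(x)$ on $G^*$ with $R_x=c\,y_0^{n-1}s(x)$. It depends linearly on $x$ and, again by \eqref{identity},
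$$
T(x^n)=c\,s(x)^n .
$$
Consequently $\|s(x)\|=\|x\|$, and $\ker s(x)\cap B_{G^*}$ is weak$^*$ closed. By the Krein--\v Smulian theorem, $s(x)\in G$. The same argument applied to $T^{-1}$ shows that each $y^n$, $y\in G$, is a multiple of some $T(x^n)$. So $s:F\to G$ is onto.

Let $\psi\in S$, with $\phi$ and $\gamma$ as in \eqref{eval}. Then $c\,(s^*\psi)(x)^n=\gamma\,\phi(x)^n$ for all $x\in F$. Thus either $s^*\psi=0=\gamma\phi$, or $s^*\psi=\zeta\phi$ with $c\zeta^n=\gamma$. In both cases $(TQ)(\psi)=c\,Q(s^*\psi)$ for every $Q\in\mathcal A$. A second application of Proposition \ref{boundary} gives $TQ=c\,Q\circ s^*$.
\end{proof}

The theorem applies in particular to $\cet nF$ and $\cet nG$. Taking $F=X^*$ and $G=Y^*$ we obtain the announced Banach--Stone theorem.

\begin{corollary}\label{rigidcor}
Let $X$ and $Y$ be real or complex Banach spaces. Let $T$ be an isometry of $\Pol_A(^nX)$ onto $\Pol_A(^nY)$, or of $\Pol_w(^nX)$ onto $\Pol_w(^nY)$. Then there are a surjective isometry $s:X^*\to Y^*$ and a unimodular scalar $c$ such that $TP=c\,\overline P\circ s^*|_Y$ for every $P$. In the complex case one can take $c=1$.
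\end{corollary}

\section{Averages of powers in projective tensor products}

We turn to the counterexample. Its building block is a space containing finite sets of vectors whose moments of order less than $n$ are negligible, while their moments of order $n$ converge to a prescribed multiple of a fixed tensor. For real scalars and even $n$ it is important that negative multiples also occur. The telescoping over dyadic blocks and the choice of signs follow the pattern of \cite{En,Da}.

\begin{lemma}\label{block}
Let $n\ge2$ and $\delta>0$. There are a normed space $H$ of countable dimension, an $n$-homogeneous polynomial $b:H\to\K$ with $\|\check b\|\le\delta$, a tensor $\beta\in\cpt nH$ and nonempty finite sets $A_m(t)\subset H$ $(m\ge1,\ t\in\K)$ such that, for each fixed $t$, the following hold.
\begin{enumerate}
\item[$(a)$] If $h\in A_m(t)$, then $b(h)=t$. If $h,h'\in A_m(t)$ are distinct, then $\check b(h,h',\cdot,\dots,\cdot)=0$. For each $x\in H$ and all large $m$, $b(x+h)=b(x)+t$ for every $h\in A_m(t)$.
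\item[$(b)$] For $1\le k<n$,
$$
\lim_m\ \sup\big\{|\check b(h,\dots,h,x_{k+1},\dots,x_n)|:\ h\in A_m(t),\ x_i\in B_H\big\}=0 .
$$
\item[$(c)$] In the projective norms,
$$
\lim_m\Av_{h\in A_m(t)}h^k=0\quad(1\le k<n),\qquad\lim_m\Av_{h\in A_m(t)}h^n=t\beta .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to obtain $\|\check b\|<\infty$, since $b$, $\beta$ and $A_m(t)$ can be replaced by $\eta b$, $\beta/\eta$ and $A_m(t/\eta)$ for any $\eta>0$.

Let $I_1,I_2,\dots$ be disjoint sets with $|I_m|=2^m$, and put $J_m=I_m\cup I_{m+1}$. Let $H$ be the vector space with basis $e_{a,l}$, where $a\in\bigcup_mI_m$ and $1\le l\le n$. We call $l$ the \emph{color}. Define
$$
b(x)=\sum_ax_{a,1}\cdots x_{a,n},\qquad A_m(t)=\{te_{a,1}+e_{a,2}+\dots+e_{a,n}:\ a\in I_m\}.
$$
Property $(a)$ is immediate. For $1\le k\le n$ and a map $\tau:\{1,\dots,k\}\to\{1,\dots,n\}$, let
$$
u_m^\tau=2^{-m}\sum_{a\in I_m}e_{a,\tau(1)}\vee\dots\vee e_{a,\tau(k)} .
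$$
We will find a norm for which $(u^\tau_m)_m$ is a Cauchy sequence if $\tau$ is bijective, and tends to zero otherwise. Expanding $h^k$ then gives $(c)$, with $\beta=n!\lim_mu_m^{\mathrm{id}}$.

For $k=n$, put $d_m^\tau=u_m^\tau-u_{m+1}^\tau$ if $\tau$ is bijective and $d_m^\tau=u_m^\tau$ otherwise. Thus
$$
2^md_m^\tau=\sum_{a\in J_m}c_a\,e_{a,\tau(1)}\vee\dots\vee e_{a,\tau(n)},
$$
where the numbers $c_a\in\{1,0,-\frac12\}$ depend on $m$ and $\tau$, and $\sum_ac_a=0$ when $\tau$ is bijective.

\smallskip
\emph{Choice of signs.} Independently for each $a\in J_m$, choose $(\epsilon_{a,1},\dots,\epsilon_{a,n})$ uniformly among the elements of $\{-1,1\}^n$ with product $1$. The $n$ vectors
$$
s_1=\sum_{a\in J_m}c_a\epsilon_{a,1}e_{a,\tau(1)},\qquad s_l=\sum_{a\in J_m}\epsilon_{a,l}e_{a,\tau(l)}\quad(2\le l\le n)
$$
form a \emph{sample} of type $(m,\tau)$, and we say that they have \emph{level} $m$. Each of them has a single color. The product of a nonempty proper subfamily of $\epsilon_{a,1},\dots,\epsilon_{a,n}$ is a symmetric random sign. Therefore $\epsilon_{a_1,1}\cdots\epsilon_{a_n,n}$ equals $1$ if $a_1=\dots=a_n$, and is a symmetric sign otherwise. In particular
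\begin{equation}\label{mean}
\mathbb E(s_1\vee\dots\vee s_n)=2^md_m^\tau .
\end{equation}

Take $2^{5nm}$ samples of each type $(m,\tau)$, all independent. We claim that, almost surely, there is a constant $C$ such that for every $m$:
\begin{enumerate}
\item[$(i)$] for each $\tau$ and each $a_1,\dots,a_n\in J_m$, the average of $\epsilon_{a_1,1}\cdots\epsilon_{a_n,n}$ over the samples of type $(m,\tau)$ is within $C2^{-2nm}$ of its expectation;
\item[$(ii)$] $|\check b(v_1,\dots,v_n)|\le C2^{2m/3}$ for any sample vectors $v_1,\dots,v_n$ whose least level is $m$.
\end{enumerate}
We use Hoeffding's inequality: a sum of $N$ independent real random variables of mean zero, each bounded by $1$, exceeds $r$ in modulus with probability at most $2\exp(-r^2/2N)$. With $C=1$, each instance of $(i)$ thus fails with probability at most $2\exp(-2^{nm}/2)$.

In $(ii)$ the left side is zero unless all the levels are $m$ or $m+1$ and all the colors are different. In that case no vector is repeated, and $n!\,\check b(v_1,\dots,v_n)$ is the sum over $a\in J_m$ of the product of the coordinates of the $v_i$ at $a$. If the $v_i$ make up one sample, then its $\tau$ is bijective and the sum is $\sum_ac_a=0$. If they do not, each sample involved contributes a nonempty proper subfamily of its vectors. The summands are then independent, symmetric and bounded by $1$. So, with $C=1$, each instance of $(ii)$ fails with probability at most $2\exp(-2^{m/3}/6)$.

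The number of instances that can fail grows only exponentially with $m$. The Borel--Cantelli lemma proves the claim, the constant $C$ absorbing the finitely many failures. We fix samples satisfying $(i)$ and $(ii)$.

\smallskip
\emph{The norm.} Let $\rho=\frac1n-\frac1{n^3}$ and $\sigma=\frac1n+\frac1{n^2}$. Then
$$
0<\rho<\sigma<1,\qquad n\rho=(n-1)\sigma=1-n^{-2}>\tfrac23,\qquad\sigma+(n-1)\rho\ge1 .
$$
Let $K_m$ consist of the vectors $2^{-\rho m}v$, where $v$ is a sample vector of level $m$, and of the vectors $2^{-\sigma m}y$, where $y$ is supported in $J_m\times\{1,\dots,n\}$ and has coordinates of modulus at most $1$. The norm of $H$ is the gauge of the absolutely convex hull of $\bigcup_mK_m$.

The coordinates on $I_m$ of an element of $B_H$ are bounded by $2^{-\rho(m-1)}$. This shows that we have a norm, and it proves $(b)$.

To see that $\check b$ is bounded, take $x_i\in K_{m_i}$ and let $m=\min_im_i$. If all the $x_i$ are of the first kind, $(ii)$ gives $|\check b(x_1,\dots,x_n)|\le C2^{2m/3}2^{-n\rho m}\le C$. Otherwise
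$$
|\check b(x_1,\dots,x_n)|\le|J_m|\,2^{-\sigma m}2^{-(n-1)\rho m}\le3 .
$$

It remains to estimate the tensors. Note that $\|e_{a,l}\|\le2^m$ for $a\in J_m$. We compare \eqref{mean} with the average of $s_1\vee\dots\vee s_n$ over our samples. By $(i)$ and \eqref{polar},
$$
2^m\pi_s(d_m^\tau)\le\frac{n^n}{n!}\Big(2^{n\rho m}+|J_m|^n\,C2^{-2nm}\,2^{nm}\Big).
$$
So $\pi_s(d_m^\tau)=O(2^{-m/n^2})$, which settles the case $k=n$. If $k<n$, the identity \eqref{mean}, with $k$ in place of $n$ and $I_m$ in place of $J_m$, expresses $2^mu_m^\tau$ as an average of tensors $y_1\vee\dots\vee y_k$ with $\|y_i\|\le2^{\sigma m}$. Hence $\pi_s(u^\tau_m)=O(2^{(k\sigma-1)m})$, which tends to zero.
\end{proof}

\section{$M$-summands in symmetric projective tensor products}

Fix a separable Banach space $E$. We are going to construct spaces $X$ and $Y$ such that the tensor powers of $X$ and $Y$ are $M$-summands of $Y$ and, conversely, $Y$ is an $M$-summand of each of them. The first property will hold by the definition of $Y$ in terms of $X$. The second will come from polynomials $P_n:X\to Y$ whose value at any point of the open unit ball can be moved freely within the open unit ball of $Y$, by means of the perturbations of Lemma \ref{block}.

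We first introduce some weights, whose only purpose is to distinguish $X^*$ from $Y^*$ later. Let $\Delta=[0,\frac12]$, $g(p)=e^{-p^2}$ and
$$
\Gamma_n(p_1,\dots,p_n)=\exp\Big(-\frac1{n-1}\sum_{i<j}(p_i-p_j)^2\Big)\qquad(p_i\in\Delta,\ n\ge2).
$$
We have $0<\Gamma_n\le1$ and $\Gamma_n(p,\dots,p)=1$. As a function of one variable $p$, the weight $\Gamma_n$ is a positive multiple of $g(p-a)$, where $a\in\Delta$ is the mean of the other variables. Since $g$ is strictly concave on $[-\frac12,\frac12]$, by compactness there is $\lambda>1$ such that
\begin{equation}\label{lambda}
\lambda\,\frac{g(p-a)+g(p'-a)}2\le g\Big(\frac{p+p'}2-a\Big)\qquad\text{if }a,p,p'\in\Delta\text{ and }|p-p'|\ge\tfrac14 .
\end{equation}

For $n\ge2$ and $j\ge1$, let $H_{n,j}$, $b_{n,j}$, $\beta_{n,j}$ and $A^{n,j}_m(t)$ be given by Lemma \ref{block} with $\delta=\frac12\min\Gamma_n$. Consider the algebraic direct sum
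$$
V=\K f_0\oplus\K f_1\oplus\bigoplus_{n,j}H_{n,j},
$$
and let $q_0$ be its $\ell_1$-sum norm, with $q_0(f_i)=1$. We denote by $f_0^*,f_1^*$ the first two coordinate functionals, and we regard $b_{n,j}$ as a polynomial on $V$ that depends only on the component in $H_{n,j}$. The space $X$ will be the completion of $V$ for a seminorm $q\le q_0$. The next lemma provides $Y$.

\begin{lemma}\label{functor}
There is a vector space $W$ of countably infinite dimension, together with a seminorm $q^W$ on $W$ for each seminorm $q$ on $V$, with the following properties.
\begin{enumerate}
\item[$(i)$] If $q\le q'$, then $q^W\le(q')^W$. If $q_r$ decreases pointwise to $q$, then $q_r^W$ decreases pointwise to $q^W$.
\item[$(ii)$] Let $X$ and $Y$ be the completions of $(V,q)$ and $(W,q^W)$. Then $Y\equiv Y\oplus_\infty Z$ whenever $Z$ is one of the spaces $\K$, $E$, $X$, $Y$, $\cpt nX$ or $\cpt nY$ $(n\ge2)$.
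\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0$ be a dense subspace of $E$ of at most countable dimension, and give $V$ the seminorm $q$. For a seminormed space $Z$, let $\Phi(Z)$ be the direct sum of countably many copies of
$$
\K\oplus E_0\oplus V\oplus\bigoplus_{n\ge2}\pt nV\oplus\bigoplus_{n\ge2}\pt nZ ,
$$
all sums being algebraic and carrying the maximum seminorm. By taking tensor powers, $\Phi$ acts on linear contractions, and it respects composition.

Put $Z_0=\{0\}$ and $Z_{r+1}=\Phi(Z_r)$. Applying $\Phi$ repeatedly to the maps $Z_0\to Z_1\to Z_0$, we get contractions $Z_r\to Z_{r+1}\to Z_r$ whose composition is the identity. So we may form the increasing union $W=\bigcup_rZ_r$, and we call its seminorm $q^W$. Neither the vector spaces $Z_r$ nor the maps between them depend on $q$.

The two assertions in $(i)$ are inherited by finite maxima, and also by $\pi_s$, which is an infimum of finite sums. So they hold on every $Z_r$.

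Each $Z_r$ is the range of a contractive projection on $W$. Hence $\pt nW$ is isometrically the union of the spaces $\pt nZ_r$, and $\Phi(W)=\bigcup_r\Phi(Z_r)=W$ isometrically. Taking completions, $Y$ is the $c_0$-sum of infinitely many copies of each of $\K$, $E$, $X$, $\cpt nX$ and $\cpt nY$. This gives $(ii)$.
\end{proof}

Choose a Hamel basis $(w_j)_{j\ge1}$ of $W$ with $q_0^W(w_j)\le2^{-j}$, and define $n$-homogeneous polynomials
$$
P_n:V\to W,\qquad P_n(x)=\sum_jb_{n,j}(x)\,w_j\qquad(n\ge2).
$$
For each $x$ the sum is finite. We will enlarge the unit ball of $V$ step by step, keeping these polynomials contractive. Each vector in the ball will carry one or more labels in $\Delta$.

\begin{definition}
A \emph{body} is a convex set $C\subset V\times\Delta$ such that $(\zeta u,p)\in C$ whenever $(u,p)\in C$ and $|\zeta|\le1$. Let $C_0$ be the body generated by $(f_0,0)$, $(f_1,\frac12)$ and the sets $B_{H_{n,j}}\times\{0\}$. For a body $C\supset C_0$, let $U(C)$ be its projection onto $V$ and let $q_C$ be the gauge of $U(C)$.

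A body $C$ is \emph{admissible} if it is generated by $C_0$ and a finite set, and
\begin{enumerate}
\item[(A1)] $|f_i^*(u)|\le g(p-\frac i2)$ for all $(u,p)\in C$ and $i=0,1$;
\item[(A2)] for each $n\ge2$ there is $\theta_n<1$ such that
$$
q_C^W\big(\check P_n(u_1,\dots,u_n)\big)\le\theta_n\,\Gamma_n(p_1,\dots,p_n)\qquad\text{for all }(u_i,p_i)\in C.
$$
\end{enumerate}
\end{definition}

If $N$ is a seminorm on $V$, $M\ge0$ and $a\in\Delta$, the concavity of $g$ shows that
\begin{equation}\label{slab}
\{(u,p)\in V\times\Delta:\ N(u)\le M\,g(p-a)\}
\end{equation}
is a body. In each variable, the inequalities in (A1) and (A2) are of this form. So it suffices to check them on generators. In particular $C_0$ is admissible, with $q_{C_0}=q_0$ and $\theta_n=\frac12$. Also, enlarging $C$ decreases $q^W_C$, so (A2) for a larger body may be checked with the old seminorm.

\begin{lemma}\label{moves}
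Let $C$ be an admissible body.
\begin{enumerate}
\item[$(i)$] If $(u,p),(u',p')\in C$ and $|p-p'|\ge\frac14$, then the body generated by $C$ and $\big(\lambda\frac{u+u'}2,\frac{p+p'}2\big)$ is admissible.
\item[$(ii)$] If $(x,p)\in C$ and $q_C^W(P_n(x)+tw_j)<1$, then for all large $m$ the body generated by $C$ and the points $(x+h,p)$, $h\in A_m^{n,j}(t)$, is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By \eqref{lambda}, a set of the form \eqref{slab} that contains the two given points contains the new one. This gives (A1). It also gives (A2), with the same constants, by induction on the number of arguments occupied by the new point.

$(ii)$ Adding an element of $H_{n,j}$ to a vector affects neither (A1) nor the inequalities (A2) in degrees other than $n$. For degree $n$, take $n$ generators and write them as $(x_i+h_i,p_i)$, where $(x_i,p_i)\in C$ and either $h_i=0$, or $(x_i,p_i)=(x,p)$ and $h_i\in A^{n,j}_m(t)$. Then
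$$
\check P_n(x_1+h_1,\dots,x_n+h_n)=\check P_n(x_1,\dots,x_n)+\check b_{n,j}(h_1,\dots,h_n)\,w_j+\xi\,w_j ,
$$
where $\xi$ is the sum of the values of $\check b_{n,j}$ that involve both some $x_i$ and some $h_i$. The set $U(C)$ is $q_0$-bounded. So, by $(a)$ and $(b)$ of Lemma \ref{block}, $|\xi|\le\varepsilon_m$, where $\varepsilon_m\to0$ does not depend on the generators chosen.

If all the $h_i$ are one and the same element of $A_m^{n,j}(t)$, the first two terms add up to $P_n(x)+tw_j$, and $\Gamma_n(p_1,\dots,p_n)=1$. In every other case the second term vanishes. Hence (A2) holds with the constant
$$
\max\big\{\theta_n,\ q_C^W(P_n(x)+tw_j)\big\}+\frac{\varepsilon_m}{\min\Gamma_n},
$$
which is less than $1$ for large $m$.
\end{proof}

We can now define the spaces. Let $\F=\mathbb Q$ in the real case and $\F=\mathbb Q+i\mathbb Q$ in the complex case. Let $D$ be the $\F$-linear span of a Hamel basis of $V$ and of all the sets $A^{n,j}_m(t)$ with $t\in\F$. It is countable. Arrange in one sequence all the pairs $(u,u')\in D^2$ and all the quadruples $(x,n,j,t)$ with $x\in D$ and $t\in\F$, each appearing infinitely often.

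Starting from $C_0$, we define admissible bodies $C_0\subset C_1\subset\cdots$. If the $r$-th term of the sequence satisfies in $C_{r-1}$, for some choice of labels, the hypothesis of the corresponding part of Lemma \ref{moves}, then $C_r$ is the body given there, with $m\ge r$ in case $(ii)$. Otherwise $C_r=C_{r-1}$.

Let $U=\bigcup_rU(C_r)$ and $q=\lim_rq_{C_r}$. \emph{From now on, $X$ and $Y$ are the completions of $(V,q)$ and $(W,q^W)$.} We write $\|\cdot\|$ for both seminorms, and use the same letter for a vector and its image in the completion. The spaces $X$ and $Y$ are separable, $D$ is dense in $X$, and
$$
\{x\in V:\|x\|<1\}\subset U\subset\{x\in V:\|x\|\le1\}.
$$
By (A2), each $P_n$ induces a polynomial from $X$ to $Y$ of norm at most $1$. Moreover, Lemma \ref{functor}$(i)$ and the repetitions in our sequence give the following property.
\begin{enumerate}
\item[$(*)$] If $x\in D\cap U$, $t\in\F$ and $\|P_n(x)+tw_j\|<1$, then $x+A^{n,j}_m(t)\subset D\cap U$ for infinitely many $m$.
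\end{enumerate}

\begin{theorem}\label{summand}
For every Banach space $F$ and every $n\ge2$, the space $Y$ is isometric to an $M$-summand of $\cpt n(X\oplus_\infty F)$.
\end{theorem}

\begin{proof}
Put $Z=\cpt n(X\oplus_\infty F)$. Regard $P=P_n$ as a polynomial on $X\oplus_\infty F$ that does not depend on the second coordinate, and let $\widetilde P:Z\to Y$ be its linearization. The natural maps $H_{n,j}\to X$ are contractions, so we can view the tensors $\beta_{n,j}$ in $Z$. Define a linear map $\kappa:W\to Z$ by $\kappa(w_j)=\beta_{n,j}$. By Lemma \ref{block},
\begin{equation}\label{section}
\widetilde P\kappa(w_j)=\lim_m\Av_{h\in A_m^{n,j}(1)}P(h)=w_j .
\end{equation}
Also, the binomial formula, \eqref{polar} and Lemma \ref{block}$(c)$ give
\begin{equation}\label{shift}
\lim_m\Av_{h\in A_m^{n,j}(t)}(v+h)^n=v^n+\kappa(tw_j)\qquad(v\in X\oplus_\infty F).
\end{equation}

We claim that
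\begin{equation}\label{key}
\big\|(x+y)^n+\kappa(z-P(x))\big\|\le1
\end{equation}
for all $x\in D\cap U$, $y\in B_F$ and $z\in W$ such that $\|P(x)\|<1$ and $\|z\|<1$.

Suppose first that $z=P(x)+\sum_{i=1}^Nt_iw_{j_i}$, where $t_i\in\F$ and
$$
\Big\|P(x)+\sum_{i=1}^lt_iw_{j_i}\Big\|<1\qquad(0\le l\le N).
$$
We use induction on $N$, for all $x$ at once. The case $N=0$ is trivial. If $N\ge1$, then by $(*)$ and Lemma \ref{block}$(a)$ there are infinitely many $m$ such that
$$
x+h\in D\cap U\quad\text{and}\quad P(x+h)=P(x)+t_1w_{j_1}\qquad\text{for all }h\in A_m^{n,j_1}(t_1).
$$
The inductive hypothesis applies to each of these points $x+h$, and yields
$$
\big\|(x+y+h)^n-\kappa(t_1w_{j_1})+\kappa(z-P(x))\big\|\le1 .
$$
Averaging over $h$ and using \eqref{shift}, we obtain \eqref{key}.

The segment from $P(x)$ to $z$ lies in a ball of radius less than $1$. If the coordinates of $z-P(x)$ belong to $\F$, divide the segment into many equal parts and traverse each part one coordinate at a time. This produces a representation as above. For general $z$, approximate the finitely many nonzero coordinates of $z-P(x)$ by elements of $\F$, and use that $\kappa$ and $\|\cdot\|$ are continuous functions of those coordinates. The claim is proved.

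Taking $x=y=0$ in \eqref{key}, we see that $\kappa$ induces a contraction from $Y$ to $Z$. By \eqref{section}, $\widetilde P\kappa$ is the identity of $Y$. Hence $\kappa$ is an isometry, and $\Pi=\kappa\widetilde P$ is a contractive projection onto $\kappa(Y)$. By density, \eqref{key} says that
$$
\|u-\Pi u+\kappa(z)\|\le1\qquad\text{for all }z\in B_Y
$$
whenever $u=v^n$ with $\|v\|\le1$. The tensors $u$ with this property form a closed absolutely convex set, which must therefore contain $B_Z$. Taking $z=0$ gives $\|I-\Pi\|\le1$. Taking $u\in\ker\Pi$ and using homogeneity gives $\|u+\kappa(z)\|\le\max\{\|u\|,\|z\|\}$ for all $u\in\ker\Pi$ and $z\in Y$. The reverse inequality holds because $\Pi$ and $I-\Pi$ are contractive. Thus $\Pi$ is an $M$-projection.
\end{proof}

\section{Isometries between spaces of continuous polynomials}

We now have all that is needed to show that Corollary \ref{rigidcor} has no analogue for $\Pol(^nX)$.

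\begin{theorem}\label{main}
Let $E$ be a real or complex separable Banach space. There are separable Banach spaces $X$ and $Y$, over the same field, such that:
\begin{enumerate}
\item[$(i)$] $E$ is isometric to an $M$-summand of $Y$;
\item[$(ii)$] $\cpt nX\equiv\cpt nY\equiv Y$, and consequently $\Pol(^nX)\equiv\Pol(^nY)\equiv Y^*$, for every $n\ge2$;
\item[$(iii)$] $X^*$ and $Y^*$ are not isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be the spaces of Section 4. Assertion $(i)$ is part of Lemma \ref{functor}$(ii)$.

For $(ii)$, let $Z$ be $\cpt nX$ or $\cpt nY$. Apply Theorem \ref{summand} with $F=\{0\}$ in the first case, and with $F=Y$ in the second, recalling that $X\oplus_\infty Y\equiv Y$. We obtain $Z\equiv N\oplus_\infty Y$ for some Banach space $N$. By Lemma \ref{functor}$(ii)$,
$$
Z\equiv N\oplus_\infty Y\equiv N\oplus_\infty Y\oplus_\infty Y\equiv Z\oplus_\infty Y\equiv Y .
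$$

For $(iii)$, note that $Y^*\equiv Y^*\oplus_1\K$. If $X^*$ were isometric to $Y^*$, the one dimensional summand would provide a norm one $\phi\in X^*$ such that
\begin{equation}\label{spear}
\max_{|\zeta|=1}\|\phi+\zeta\psi\|=2\qquad\text{for every }\psi\in X^*\text{ with }\|\psi\|=1
\end{equation}
(a spear vector, in the terminology of \cite{KMMP}). By (A1), and because $f_i\in U$, the functionals $f_0^*$ and $f_1^*$ define norm one elements of $X^*$. Choose $\alpha$ with $\max\{g(\frac18),\lambda^{-1}\}<\alpha<1$. By \eqref{spear} and the density of $D$, there are $u_0,u_1\in D$ with
$$
\|u_i\|<1,\qquad\re\phi(u_i)>\alpha,\qquad|f_i^*(u_i)|>\alpha\qquad(i=0,1).
$$
For some labels $p_0,p_1$, the points $(u_i,p_i)$ belong to $C_r$ for all large $r$. By (A1), $g(p_i-\frac i2)>g(\frac18)$. Hence $|p_i-\frac i2|<\frac18$, and so $|p_0-p_1|>\frac14$. Therefore, at some stage of the construction, Lemma \ref{moves}$(i)$ was applied to the pair $(u_0,u_1)$, and $\lambda\frac{u_0+u_1}2\in U$. This gives
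$$
1\ge\re\phi\Big(\lambda\,\frac{u_0+u_1}2\Big)>\lambda\alpha>1,
$$
a contradiction.
\end{proof}

So the norm of a space of polynomials determines neither the dual of the domain nor the degree. Combining the theorem with Corollary \ref{rigidcor}, we see that it does not recognize the approximable or the weakly continuous polynomials either.

\begin{corollary}
For the spaces of Theorem \ref{main} and every $n\ge2$, we have $\Pol(^nX)\equiv\Pol(^nY)$, whereas $\Pol_A(^nX)\not\equiv\Pol_A(^nY)$ and $\Pol_w(^nX)\not\equiv\Pol_w(^nY)$.
\end{corollary}

\begin{remark}
The spaces $X$ and $Y$ of Section 4 fail the approximation property. Indeed, choose $j$ with $\|w_j\|\ne0$, so that $\beta_{2,j}\neq0$ in $\cpt2X$. By $(*)$, $A^{2,j}_m(1)\subset U$ for infinitely many $m$. For these $m$ and $\phi\in B_{X^*}$, the vectors of the second kind in the sets $K_m$ of Lemma \ref{block} show that
$$
\Av_{h\in A^{2,j}_m(1)}|\phi(h)|^2\le\Av_{h\in A^{2,j}_m(1)}|\phi(h)|=O(2^{(\sigma-1)m}).
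$$
Thus every $\phi^2$ annihilates $\beta_{2,j}$, and the natural map $\cpt2X\to\cet2X$ is not injective. Hence $X$ fails the approximation property, and so does $Y\equiv Y\oplus_\infty X$.
\end{remark}

Our arguments leave the following undecided.

\begin{question}
Suppose that $\Pol(^nX)\equiv\Pol(^nY)$ for some $n\ge2$. Must $X^*$ and $Y^*$ be isomorphic? Must they be isometric if $X$ and $Y$ have the approximation property?
\end{question}

\end{document}
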